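\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\R^n}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\Qa}{Q_\alpha}
\newcommand{\Ot}{{\widetilde\Omega}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mo}{mo}

\begin{document}

\title{On extension domains for $Q_\alpha$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$Q$ spaces, extension, uniform domain, Hausdorff content, Assouad dimension}
\subjclass[2020]{42B35, 46E35}

\begin{abstract}
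We characterize the domains $\Omega\subset\Rn$ for which every function in $\Qa(\Omega)$, defined by means of the cubes contained in $\Omega$, extends to $\Qa(\Rn)$. This gives, for all $0<\alpha<1$ and $n\ge2$, the analogue of Jones' $\BMO$ extension theorem asked for by Ess\'en, Janson, Peng and Xiao. For $\alpha\le1/2$ the domain must be uniform and satisfy a covering condition, which for $\alpha<1/2$ says that its boundary has Assouad dimension less than $n-2\alpha$. For $\alpha>1/2$ the covering condition remains, but uniformity is needed only after a removable set has been filled in. The extension can always be taken linear.
\end{abstract}

\maketitle

\section{Introduction}

The spaces $\Qa(\Rn)$ were introduced by Ess\'en, Janson, Peng and Xiao \cite{EJPX} as real-variable versions of the holomorphic $Q_p$ spaces. Throughout the paper
$$n\ge2,\qquad 0<\alpha<1,\qquad d:=n-2\alpha,$$
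cubes are open with sides parallel to the axes, and $\ell(I)$ is the sidelength of the cube $I$. Put
$$\E(f;U):=\int_U\int_U\frac{|f(x)-f(y)|^2}{|x-y|^{n+2\alpha}}\,dx\,dy .$$
For a domain $\Omega\subset\Rn$, bounded or not, $\Qa(\Omega)$ consists of the real measurable functions on $\Omega$ with
\begin{equation}\label{norm}
\|f\|_{\Qa(\Omega)}^2:=\sup_{I\subset\Omega}\ell(I)^{-d}\,\E(f;I)<\infty .
\end{equation}
Modulo constants it is a Banach space, contained in $\BMO(\Omega)$. We call $\Omega$ a \emph{$\Qa$ extension domain} if every $f\in\Qa(\Omega)$ agrees almost everywhere in $\Omega$ with some $F\in\Qa(\Rn)$.

Jones \cite{Jones} determined the extension domains for $\BMO$, also defined through the cubes contained in $\Omega$. By Gehring and Osgood \cite{GO}, they are the uniform domains. The corresponding question for $\Qa$ is Problem 8.5 of \cite{EJPX}.

The closest earlier work is that of Wang, Xiao and Zhou \cite{WXZ}. They solved the problem for a smaller space, in which the balls used to test the energy may cross $\partial\Omega$. For that space the extension domains are the Ahlfors $n$-regular ones. This condition does not decide the question for \eqref{norm}, as the slit disk already shows, and we know of no earlier characterization for \eqref{norm}, for any $\alpha$. The threshold $n-2\alpha$ for the dimension of an exceptional set was found by Koskela, Xiao, Zhang and Zhou \cite{KXZZ} in their study of quasiconformal changes of variable. Fractional Sobolev functions on uniform domains were extended by Prats and Saksman \cite{PS}.

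Our answer involves two conditions besides uniformity. We say that $\Omega$ satisfies the \emph{covering condition} if there is a constant $M$ such that for every cube $Q\subset\Rn$ there are countably many cubes $I_j\subset\Omega$ with
\begin{equation}\label{cover}
\Big|(\Omega\cap Q)\setminus\bigcup_jI_j\Big|=0,\qquad \sum_j\ell(I_j)^{d}\le M\ell(Q)^{d}.
\end{equation}
The second condition concerns the domain
$$\Ot:=\{x\in\Rn:\ |B(x,r)\setminus\Omega|=0\text{ for some }r>0\}.$$
It satisfies $\Omega\subset\Ot\subset\overline\Omega$ and $|\Ot\setminus\Omega|=0$. For $\alpha>1/2$, we call a set $E$ \emph{negligible} if, for every hyperplane $H=\{x_i=a\}$, no compact subset of $E\cap H$ supports a nonzero function in $W^{\alpha-1/2,2}(H)$. Sets of $(n-1)$-dimensional measure zero are negligible. If $\Omega$ is the interior of its closure, then $\Ot\setminus\Omega$ is empty.

\begin{definition}
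A domain $\Omega$ is \emph{$\alpha$-admissible} if it satisfies the covering condition and
\begin{itemize}
\item in the case $\alpha\le1/2$, $\Omega$ is uniform;
\item in the case $\alpha>1/2$, $\Ot$ is uniform and $\Ot\setminus\Omega$ is negligible.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm1}
Let $\Omega$ be a domain in $\Rn$, $n\ge2$, and let $0<\alpha<1$.

{\rm (i)} If $\Omega$ is $\alpha$-admissible, there is a bounded linear extension operator from $\Qa(\Omega)$ to $\Qa(\Rn)$.

{\rm (ii)} If $\Omega$ is a $\Qa$ extension domain, then it is $\alpha$-admissible.
\end{theorem}

The class of extension domains changes abruptly at $\alpha=1/2$. We write $\dim_A$ for the Assouad dimension.

\begin{cor}
{\rm (a)} For $\alpha<1/2$, $\Omega$ is a $\Qa$ extension domain if and only if it is uniform and $\dim_A\partial\Omega<n-2\alpha$.

{\rm (b)} For $\alpha\ge1/2$, a cube is a $\Qa$ extension domain, but no bounded $C^1$ domain is.

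{\rm (c)} The non-uniform domain $\Rn\setminus(\Z^{n-1}\times\{0\})$ is a $\Qa$ extension domain if and only if $\alpha>1/2$.
\end{cor}

For $\BMO$ it makes no difference whether one uses all cubes in $\Omega$ or only those whose doubles lie in $\Omega$. For $\Qa$ it does, and the second convention is easier to treat.

\begin{theorem}\label{thm2}
Let $0<\alpha<1$, and restrict the supremum in \eqref{norm} to cubes with $2I\subset\Omega$. Every function in the resulting space extends to $\Qa(\Rn)$ if and only if $\Omega$ is uniform and $\dim_A\partial\Omega<n-2\alpha$.
\end{theorem}

The operator in Theorem~\ref{thm1} is the smooth Whitney reflection of Jones \cite{Jones2}, and most of the work lies in part (ii). There Jones' test function, the quasihyperbolic distance, need not belong to $\Qa(\Omega)$ once $\alpha\ge1/2$. At $\alpha=1/2$ we truncate it. For $\alpha>1/2$ we replace it by the logarithm of a $2\alpha$-capacitary potential. The covering condition comes from duality, which yields only a weighted cover, followed by a rounding argument.

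Section~\ref{sec2} collects facts about domains, oscillations and test functions. In Section~\ref{sec3} we state four propositions and deduce the theorems from them. The propositions are proved in Sections~\ref{sec4}--\ref{sec7}.

\section{Notation and definitions}\label{sec2}

Implied constants may depend on $n$, $\alpha$ and the constants in the hypotheses in force. We write $Q(z,t)$ for the cube with center $z$ and sidelength $2t$, $cI$ for the concentric dilate of $I$, and $f_I$ for the mean of $f$ on $I$. For a family $\{I_j\}$ we abbreviate $\ell_j=\ell(I_j)$. The letter $P$ always denotes a dyadic cube.

A \emph{half-space} is a set $\{\pm x_i>a\}$, so half-spaces have $2n$ possible directions. The \emph{edges} of a cube are its closed $(n-2)$-dimensional faces. Suppose that two cubes $I$ and $Q$ meet and $\ell(Q)\le\ell(I)$. Looking at one coordinate at a time, we see that
\begin{equation}\label{edge}
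Q\text{ misses the edges of }I\ \Longrightarrow\ I\cap Q=Q\cap(\text{a half-space}).
\end{equation}

\subsection{The domain}\label{sec-domain}
For a domain $G\ne\Rn$ let $\delta(x)=\dist(x,\partial G)$. The quasihyperbolic distance $k_G(x,y)$ is the infimum of $\int_\gamma\delta^{-1}ds$ over curves $\gamma$ joining $x$ to $y$ in $G$. It is at least $|\log(\delta(x)/\delta(y))|$.

\begin{definition}
A domain $G$ is \emph{uniform} if $G=\Rn$, or if
$$k_G(x,y)\lesssim\log\Big(2+\frac{|x-y|}{\min(\delta(x),\delta(y))}\Big),\qquad x,y\in G.$$
\end{definition}

By \cite{GO}, this holds exactly when any $x,y\in G$ can be joined by a curve of length $\lesssim|x-y|$ whose points $z$ satisfy $\min(|z-x|,|z-y|)\lesssim\delta(z)$.

For an open set $O$, let $\D(O)$ be the family of dyadic cubes $P$ with $100P\subset O$. If $O\ne\Rn$, its maximal elements are the Whitney cubes of $O$, and they form the family $\W(O)$. If $W,W'\in\W(O)$ and $20W$ meets $20W'$, maximality gives $\ell(W')\le2\ell(W)$. Hence the cubes $20W$ have bounded overlap, and $5W$ contains every Whitney cube touching $W$.

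Let $G\neq\Rn$ be uniform. The curves above give the following standard facts (see \cite{Jones,Jones2}).
\begin{itemize}
\item[(U1)] $|\partial G|=0$. To each $P$ with $300P\cap\partial G\ne\emptyset$ we can assign a cube $P^*\in\W(G)$ with $P^*\subset CP$ and $\ell(P^*)\approx\min(\ell(P),\diam G)$. We use the same $P^*$ for all $P$ with $\ell(P)\ge\diam G$.
\item[(U2)] Any $S,T\in\W(G)$ are joined by a chain of distinct, successively touching Whitney cubes whose union has diameter $\lesssim\diam(S\cup T)$. Each cube $W$ of the chain satisfies $S\subset CW$ or $T\subset CW$.
\end{itemize}

The next criterion is well known; compare \cite{AHMNT}.

\begin{lem}\label{lem-crit}
A domain $G\ne\Rn$ is uniform if it has the following two properties.

{\rm (a)} There is $c>0$ such that $G\cap B(x,r)$ contains a cube of sidelength $cr$ whenever $x\in G$ and $0<r<\diam G$.

{\rm (b)} For each $\Lambda$, $k_G$ is bounded on the pairs with $|x-y|\le\Lambda\min(\delta(x),\delta(y))$.
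\end{lem}

\begin{proof}
Let $R=|x-y|$. Let $x_i$ and $y_i$ be the centers of the cubes given by (a) in $B(x,2^{-i}R)$ and $B(y,2^{-i}R)$. Property (b) applies, with a fixed $\Lambda$, to $(x_0,y_0)$, to each pair $(x_i,x_{i+1})$, and to $(x_i,x)$ once $2^{-i}R\le\delta(x)$. The same holds for $y$. Adding these bounds proves the lemma.
\end{proof}

Recall that $\dim_AE<d$ means the following: for some $d'<d$, every subset of $E$ of diameter at most $R$ is covered by $\lesssim(R/r)^{d'}$ balls of radius $r$, for all $r<R$. We need a one-sided form of Aikawa's description of this dimension; compare \cite{LT}.

\begin{lem}\label{lem-dim}
For a uniform domain $G\ne\Rn$, the inequality $\dim_A\partial G<d$ is equivalent to
\begin{equation}\label{pack}
\sum_{W\in\W(G),\ W\subset Q}\ell(W)^d\lesssim\ell(Q)^d\qquad\text{for all cubes }Q.
\end{equation}
In particular it holds if $\int_{G\cap Q}\delta^{-2\alpha}\lesssim\ell(Q)^d$ for all cubes $Q$.
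\end{lem}

\begin{proof}
If $\dim_A\partial G<d$, then $Q$ contains $\lesssim2^{kd'}$ Whitney cubes of sidelength about $2^{-k}\ell(Q)$, and \eqref{pack} follows.

Conversely, assume \eqref{pack} and let $Q$ be dyadic. Let $t_k$ be the sum of $\ell(P)^d$ over the cubes $P\subset Q$ with $\overline P\cap\partial G\ne\emptyset$ and $\ell(P)\le2^{-k}\ell(Q)$. On such cubes with $\ell(P)<\diam G$ the map $P\mapsto P^*$ has bounded multiplicity, and there are boundedly many cubes of each larger size. So $t_0\le C\ell(Q)^d$. Applying this to the cubes of generation $k$ gives $t_k\le C(t_k-t_{k+1})$. Thus $t_k\le C(1-1/C)^k\ell(Q)^d$, which gives $\dim_A\partial G<d$.

The last assertion holds because $\ell(W)^d\approx\int_W\delta^{-2\alpha}$.
\end{proof}

\subsection{Mean oscillation}
For a cube $U$ set
$$\mo(f;U):=\frac1{|U|^2}\int_U\int_U|f(x)-f(y)|\,dx\,dy.$$
Since $\mo(f;U)^2\lesssim\ell(U)^{-d}\E(f;U)$, the $\Qa$ norm dominates the $\BMO$ norm. In particular, for any two cubes,
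\begin{equation}\label{bmo}
|F_I-F_J|\lesssim\|F\|_{\Qa(\Rn)}\log\Big(2+\frac{\diam(I\cup J)}{\min(\ell(I),\ell(J))}\Big).
\end{equation}
For a domain $G$ define
$$[f]_G^2:=\sup_Q\ \ell(Q)^{-d}\sum_{P\in\D(G),\ P\subset Q}\ell(P)^d\mo(f;5P)^2 .$$
Here $Q$ runs over all cubes in $\Rn$. Using only dyadic $Q$ changes the supremum by a bounded factor. The following lemma, versions of which appear in \cite{EJPX,KXZZ}, shows that $[F]_{\Rn}\approx\|F\|_{\Qa(\Rn)}$.

\begin{lem}\label{lem-osc}
For every cube $I$,
$$\sum_{P\subset I}\ell(P)^d\mo(f;5P)^2\lesssim\E(f;5I),\qquad
\E(f;I)\lesssim\sum_{P\subset5I}\ell(P)^d\mo(f;5P)^2 .$$
\end{lem}

\begin{proof}
The first bound follows from the Cauchy--Schwarz inequality and
$$\sum_{P:\ x,y\in5P}\ell(P)^{-n-2\alpha}\lesssim|x-y|^{-n-2\alpha}.$$

For the second, choose $k_0$ with $\ell(I)\le2^{-k_0}<2\ell(I)$. Let $U\subset5I$ be the union of the dyadic cubes of sidelength $2^{-k_0}$ meeting $I$. For $k\ge k_0$, let $f_k$ equal $f_P$ on each $P\subset U$ of sidelength $2^{-k}$, and let $a_k$ be the sum of $|P|\mo(f;5P)^2$ over these cubes. By orthogonality of martingale differences, $\|f-f_k\|_{L^2(U)}^2\lesssim\sum_{i\ge k}a_i$. If $x$ lies in such a $P$ and $|x-y|_\infty\le2^{-k}$, then $|f_k(x)-f_k(y)|\lesssim\mo(f;5P)$. So the pairs with $2^{-k-1}<|x-y|_\infty\le2^{-k}$ contribute $\lesssim2^{2\alpha k}\sum_{i\ge k}a_i$ to $\E(f;I)$. The sum over $k$ is $\lesssim\sum_i2^{2\alpha i}a_i$, as required.
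\end{proof}

\subsection{Restrictions to lines}\label{sec-lines}
In this subsection $\alpha>1/2$. For a function $g$ on a bounded interval $T$, put
$$e_\alpha(g;T)=\int_T\int_T\frac{|g(s)-g(t)|^2}{|s-t|^{1+2\alpha}}\,ds\,dt.$$
We use three classical facts, for which see \cite{Leoni}.

First, if $e_\alpha(g;T)<\infty$, then $g$ has a uniformly continuous representative, which we always use. It satisfies
\begin{equation}\label{morrey}
\osc(g;T)^2:=\big(\sup_Tg-\inf_Tg\big)^2\lesssim|T|^{2\alpha-1}e_\alpha(g;T).
\end{equation}
Second, for a cube $I$,
\begin{equation}\label{slice}
\E(f;I)\approx\int e_\alpha(f;\lambda\cap I)\,d\lambda .
\end{equation}
Here $\lambda$ runs over the lines parallel to the coordinate axes, and $d\lambda$ is $(n-1)$-dimensional Lebesgue measure on each of the $n$ families. Third, the values on the lines normal to $H=\{x_i=a\}$ define the trace operator, which maps $W^{\alpha,2}(\Rn)$ onto $W^{\alpha-1/2,2}(H)$. Likewise, a function in $W^{\alpha,2}(I)$ has a trace of class $W^{\alpha-1/2,2}$ on each face of $I$.

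\begin{lem}\label{lem-line}
For continuous $g$ on $T$, with $\sigma$ running over all dyadic intervals,
$$e_\alpha(g;T)\approx\sum_\sigma|\sigma|^{1-2\alpha}\osc(g;5\sigma\cap T)^2 .$$
\end{lem}

\begin{proof}
The pairs with $s\in\sigma$ and $|\sigma|/2<|s-t|\le|\sigma|$ contribute to $e_\alpha(g;T)$ at most a multiple of the term indexed by $\sigma$. For the converse, fix $\beta\in(1/2,\alpha)$. By \eqref{morrey} that term is $\lesssim|\sigma|^{2\beta-2\alpha}e_\beta(g;5\sigma\cap T)$. It remains to note that $\sum_{\sigma:\,s,t\in5\sigma}|\sigma|^{2\beta-2\alpha}\lesssim|s-t|^{2\beta-2\alpha}$.
\end{proof}

\subsection{Test functions}
We use three kinds of test functions. Note first that \eqref{norm} gives $\|f\|_{\Qa(\Omega)}\lesssim\|f\|_{Q_\beta(\Omega)}$ for $\alpha\le\beta$.

\begin{lem}\label{lem-grad}
Let $1<p<2$ and $2\alpha\le p$. If $u\in W^{1,p}_{\rm loc}(\Omega)$ and $\int_I|\nabla u|^p\le\ell(I)^{n-p}$ for all cubes $I\subset\Omega$, then $\|u\|_{\Qa(\Omega)}\lesssim1$. In particular $\|u\|_{\Qa(\Omega)}\lesssim\|\nabla u\|_{L^n(\Omega)}$.
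\end{lem}

\begin{proof}
We may assume $2\alpha=p$. Fix $I\subset\Omega$ and extend $u|_I$ to $\Rn$ by repeated even reflection. The gradient bound then holds, up to a constant, for all cubes of sidelength at most $25\ell(I)$. Let $g$ be the Hardy--Littlewood maximal function of $|\nabla u|1_{25I}$. By the Poincar\'e inequality, $\mo(u;5P)\lesssim\min(1,\ell(P)g(x))$ whenever $x\in P\subset5I$. By Lemma~\ref{lem-osc} and the maximal theorem,
$$\E(u;I)\lesssim\int_{5I}\sum_{k\in\Z}2^{kp}\min(1,2^{-k}g)^2\lesssim\int g^p\lesssim\ell(I)^{n-p}.$$
The last assertion follows from H\"older's inequality.
\end{proof}

The second kind is Jones' test function, cut off so as to have compact support. A different compactly supported version was used for $\mathrm{VMO}$ by Butaev and Dafni \cite{BD}.

\begin{lem}\label{lem-qh}
Let $\alpha\le1/2$, $x\in\Omega\ne\Rn$ and $N>0$. Then $u=(N-k_\Omega(x,\cdot))_+$ satisfies $\|u\|_{\Qa(\Omega)}\lesssim\sqrt{1+N}$.
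\end{lem}

\begin{proof}
We may assume $\alpha=1/2$. Put $a=e^{-N}\delta(x)$ and $b=e^N\delta(x)$, so that $a<\delta<b$ wherever $u>0$. Fix $I\subset\Omega$ and let $\delta_I=\dist(\cdot,\partial I)$. In $I$ we have $|\nabla u|\le1/\max(\delta_I,a)$, and $u=0$ where $\delta_I\ge b$.

Let $y,z\in I$ with $\delta_I(y)\le\delta_I(z)$. Move both points the fraction $t$ of the way towards the center of $I$. On the segment joining the moved points, $\delta_I\ge\max(\delta_I(y),t\ell(I)/2)$ by concavity. We let $t$ increase from $0$ to $|y-z|_\infty/\ell(I)$ and then cross this segment. This gives
$$|u(y)-u(z)|\lesssim\log\Big(1+\frac{|y-z|}{\delta_I(y)+a}\Big).$$
The left side vanishes if $\delta_I(y)\ge b$. Integrating first in $z$, we obtain
$$\E(u;I)\lesssim\int_{\{y\in I:\ \delta_I(y)<b\}}\frac{dy}{\delta_I(y)+a}\lesssim\ell(I)^{n-1}\log(1+b/a)\lesssim(1+N)\ell(I)^{n-1}.\qedhere$$
\end{proof}

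The third kind is a sum of small bumps whose energy imitates a given density.

\begin{lem}\label{lem-bump}
Let $\mathcal I$ be a family of cubes and $Q$ a cube. Let $w\ge0$ be bounded, vanish outside $\Omega\cap Q$, and satisfy $\int_Iw\le\ell(I)^d$ for all $I\in\mathcal I$. Then there is a Lipschitz function $f$ with
$$\E(f;I)\lesssim\ell(I)^d\quad(I\in\mathcal I),\qquad \E(f;\Omega\cap Q)\gtrsim\int w .$$
The constants depend only on $n$ and $\alpha$.
\end{lem}

\begin{proof}
We may assume $\ell(Q)=1$. Let $t$ be a small power of $2$, and let $P$ run over the dyadic cubes of sidelength $t$ contained in $\Omega\cap Q$. Set
$$f=\sum_P\psi_P,\qquad \psi_P(x)=\Big(t^{-d}\int_Pw\Big)^{1/2}\,\frac{\dist(x,\Rn\setminus P)}{t}.$$
By scaling, $\E(\psi_P;P)\approx\E(\psi_P;\Rn)\approx\int_Pw$. This gives the lower bound when $t$ is small.

Let $I\in\mathcal I$ with $\ell(I)\ge t$. At most two bumps contribute to a difference $f(x)-f(y)$, so
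$$\E(f;I)\lesssim\sum_{P\cap I\ne\emptyset}\int_Pw\le\ell(I)^d+C\|w\|_\infty\,t\min(\ell(I),1)^{n-1}.$$
The last term is at most $C\|w\|_\infty\max(t,t^{2\alpha})\ell(I)^d$. If $\ell(I)<t$, the bound $|\nabla f|^2\le\|w\|_\infty t^{2\alpha-2}$ gives $\E(f;I)\lesssim\|w\|_\infty t^{2\alpha}\ell(I)^d$. So the upper bound also holds when $t$ is small.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

\subsection{Key propositions}
The first two propositions give part (i).

\begin{prop}\label{prop1}
If $G$ is uniform, there is a linear map taking each $f$ with $[f]_G<\infty$ to an extension $F$ with $\|F\|_{\Qa(\Rn)}\lesssim[f]_G$.
\end{prop}

\begin{prop}\label{prop2}
Let $\Omega$ satisfy the covering condition and let $f\in\Qa(\Omega)$.

{\rm (a)} If $\alpha\le1/2$, then $[f]_\Omega\lesssim\|f\|_{\Qa(\Omega)}$.

{\rm (b)} If $\alpha>1/2$ and $\Ot\setminus\Omega$ is negligible, then $[f]_{\Ot}\lesssim\|f\|_{\Qa(\Omega)}$.
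\end{prop}

The other two concern extension domains. For such a domain the open mapping theorem provides a constant $A$ such that each $f\in\Qa(\Omega)$ has an extension $F$ with
\begin{equation}\label{A}
\|F\|_{\Qa(\Rn)}\le A\|f\|_{\Qa(\Omega)}.
\end{equation}
The constant $A$ is unchanged by translations, dilations and permutations of the coordinates.

\begin{prop}\label{prop3}
Every $\Qa$ extension domain satisfies the covering condition, with $M$ depending only on $n$, $\alpha$ and $A$.
\end{prop}

\begin{prop}\label{prop4}
Let $\alpha>1/2$ and let $\Omega$ be a $\Qa$ extension domain. Then $\Ot\setminus\Omega$ is negligible, and either $\Ot=\Rn$ or $\Ot$ has property {\rm (b)} of Lemma~\ref{lem-crit}.
\end{prop}

\subsection{Proof of Theorem~\ref{thm1} part (i)}
Take $G=\Omega$ if $\alpha\le1/2$, and $G=\Ot$ otherwise. A function $f\in\Qa(\Omega)$ is defined almost everywhere in the uniform domain $G$. Proposition~\ref{prop2} bounds $[f]_G$, and Proposition~\ref{prop1} gives the extension.

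\subsection{Proof of Theorem~\ref{thm1} part (ii)}
We first check property (a) of Lemma~\ref{lem-crit}. The volume estimate in the proof follows the method of Haj\l asz, Koskela and Tuominen \cite{HKT}.

\begin{lem}\label{lem-cork}
Let $\Omega$ be a $\Qa$ extension domain. If $x\in\overline\Omega$ and $0<r<\diam\Omega$, then $\Omega\cap B(x,r)$ contains a cube of sidelength $cr$, where $c=c(n,\alpha,A)>0$.
\end{lem}

\begin{proof}
Fix $y\in\Omega$ and $R>0$, and put $V_k=2^{-k}|\Omega\cap B(y,R)|$. For $k\ge1$ let $r_k$ be the largest radius with $|\Omega\cap B(y,r_k)|=V_k$. Then $r_k\to0$. For $k\ge0$ put $\Delta_k=r_{k+1}-r_{k+2}$. Let $u$ equal $1$ on $B(y,r_{k+2})$, vanish outside $B(y,r_{k+1})$, and be affine in the radius in between. By Lemma~\ref{lem-grad} and \eqref{A}, $u|_\Omega$ has an extension with $\BMO$ norm $\lesssim V_k^{1/n}/\Delta_k$. It takes each of the values $0$ and $1$ on a subset of $B(y,R)$ of measure at least $V_k/4$. The John--Nirenberg inequality \cite{JN} therefore gives
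$$\Delta_k\lesssim V_k^{1/n}\log(CR^n/V_k)\lesssim R\,(V_k/R^n)^{1/(2n)}.$$
Summing over $k$, we get $r_1\lesssim R(V_0/R^n)^{1/(2n)}$. Hence $|\Omega\cap B(y,R)|\gtrsim R^n$ whenever $B(y,R/10)$ carries at most half of this measure.

To prove the lemma we may assume $x\in\Omega$. We claim that $|\Omega\cap B(x,r)|\gtrsim r^n$. By the above, we may suppose that $B(x,r/10)$ carries more than half of this measure. As $\Omega$ is connected, there is $y\in\Omega$ with $|y-x|=r/4$. The balls $B(x,r/10)$ and $B(y,r/10)$ are disjoint and lie in $B(y,r/2)\subset B(x,r)$. So the previous paragraph applies to $B(y,r/2)$, and the claim follows.

Now use Proposition~\ref{prop3} to cover $\Omega\cap Q(x,r)$. The cubes with $\ell_j<cr$ have total volume at most $(cr)^{2\alpha}M(2r)^d$. For small $c$ this is less than $|\Omega\cap B(x,r/2)|$. So some cube with $\ell_j\ge cr$ meets $B(x,r/2)$, and it contains the required cube.
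\end{proof}

By Proposition~\ref{prop3}, $\Omega$ satisfies the covering condition. If $\alpha>1/2$, the rest of admissibility follows from Proposition~\ref{prop4} and Lemmas~\ref{lem-crit} and~\ref{lem-cork}.

If $\alpha\le1/2$ and $\Omega\ne\Rn$, it remains to verify property (b) of Lemma~\ref{lem-crit} for $\Omega$. Let $r=\min(\delta(x),\delta(y))$, $|x-y|\le\Lambda r$ and $N=k_\Omega(x,y)$. Let $I$ and $J$ be the cubes of diameter $r/2$ centered at $x$ and $y$. The function $u$ of Lemma~\ref{lem-qh} has $u_I\ge N-1$ and $u_J\le1$. By \eqref{A} and \eqref{bmo},
$$N-2\le C\sqrt{1+N}\,\log(2+\Lambda).$$
This bounds $N$ in terms of $\Lambda$, and completes the proof of Theorem~\ref{thm1}.

\subsection{Proofs of the Corollary and of Theorem~\ref{thm2}}
We may assume $\Omega\ne\Rn$.

\begin{proof}[Proof of the Corollary]
(a) Let $\Omega$ be uniform. Since $2\alpha<1$, a cover \eqref{cover} gives
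$$\int_{\Omega\cap Q}\delta^{-2\alpha}\le\sum_j\int_{I_j}\dist(x,\partial I_j)^{-2\alpha}dx\lesssim\sum_j\ell_j^d\lesssim\ell(Q)^d.$$
Conversely, \eqref{pack} implies the covering condition. Indeed, for dyadic $Q$, either $Q\subset\Omega$, or the Whitney cubes inside $Q$ cover almost all of $\Omega\cap Q$. Now apply Lemma~\ref{lem-dim}.

(b) A cube is admissible, with a single $I_j$ in \eqref{cover}. A bounded $C^1$ domain has a boundary point with outer normal parallel to $(1,\dots,1)$. Let $Q$ be a small cube centered there. For $x\in\Omega\cap Q$, the segments of length $C\delta(x)$ from $x$ in the directions $e_1$ and $e_2$ both leave $\Omega$. So every cube in $\Omega$ containing $x$ has an edge within distance $2C\delta(x)$ of $x$. Edges have codimension $2>2\alpha$, so a cover \eqref{cover} would give $\int_{\Omega\cap Q}\delta^{-2\alpha}\lesssim\sum\ell_j^d<\infty$. This integral diverges when $2\alpha\ge1$.

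(c) Two cubes suffice in \eqref{cover}, $\Ot=\Rn$, and $\Ot\setminus\Omega$ is countable. The domain is not uniform, because $k_\Omega(Re_n,-Re_n)\ge2\log(R/\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose every function extends. Then \eqref{A} holds for the new norm. The function $k_\Omega(x,\cdot)$ is $(2/\ell(I))$-Lipschitz on $I$ when $2I\subset\Omega$, so its norm is bounded independently of $x$. By \eqref{bmo}, $\Omega$ is uniform. Next apply Lemma~\ref{lem-bump} with $\mathcal I=\{I:2I\subset\Omega\}$ and $w=\min((2\delta)^{-2\alpha},N)1_{\Omega\cap Q}$, and let $N\to\infty$. By \eqref{A} we get $\int_{\Omega\cap Q}\delta^{-2\alpha}\lesssim\ell(Q)^d$, and Lemma~\ref{lem-dim} applies.

The converse is a count of Whitney cubes, as in \cite{KXZZ}. Let $f$ have norm $1$. By Lemma~\ref{lem-osc}, $\sum_{P\subset S}\ell(P)^d\mo(f;5P)^2\lesssim\ell(S)^d$ for each $S\in\D(\Omega)$. With \eqref{pack} this gives $[f]_\Omega\lesssim1$, and Proposition~\ref{prop1} applies.
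\end{proof}

\section{Proof of Proposition~\ref{prop1}}\label{sec4}

This is a localized form of the estimates in \cite{Jones2,PS}. By Lemma~\ref{lem-osc} we may assume $G\ne\Rn$. Let $[f]_G\le1$, and put $m_W=\mo(f;5W)$ for $W\in\W(G)$. Then
\begin{equation}\label{mW}
m_W\le1,\qquad\sum_{W\subset Q}\ell(W)^dm_W^2\le\ell(Q)^d\quad\text{for all cubes }Q.
\end{equation}
For $S,T\in\W(G)$ we have $|f_S-f_T|\lesssim\sum m_W$, the sum being over the chain in (U2).

Let $G'=\Rn\setminus\overline G$. Take a smooth partition of unity $\{\varphi_V\}_{V\in\W(G')}$ on $G'$, with $\varphi_V\geq0$ supported in $2V$ and $|\nabla\varphi_V|\lesssim1/\ell(V)$. Define
$$F=f\ \text{ on }G,\qquad F=\sum_Vf_{V^*}\varphi_V\ \text{ on }G'.$$
By (U1), this defines $F$ almost everywhere, and $F$ depends linearly on $f$. By Lemma~\ref{lem-osc}, it suffices to show that for dyadic $Q$
\begin{equation}\label{goal}
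\sum_{P\subset Q}\ell(P)^d\mo(F;5P)^2\lesssim\ell(Q)^d.
\end{equation}
The cubes $P\in\D(G)$ are controlled by hypothesis. Two cases remain.

\medskip\noindent
\textit{Case 1: $P\in\D(G')$.} Let $V\in\W(G')$. If $\ell(V)\ge2\diam G$, then $F$ is constant on $5V$, and we put $b_V=0$. Otherwise (U1) and (U2) give $|\nabla F|\lesssim b_V/\ell(V)$ on $5V$. Here $b_V$ is the sum of $m_W$ over the boundedly many $W\in\W(G)$ with $W\subset CV$ and $\ell(W)\ge\ell(V)/C$. Since $d+2>n$, every dyadic $S\subset V$ satisfies
$$\sum_{P\subset S}\ell(P)^d\mo(F;5P)^2\lesssim\frac{b_V^2}{\ell(V)^{2}}\sum_{P\subset S}\ell(P)^{d+2}\lesssim b_V^2\,\ell(S)^d.$$
If $Q$ lies in some $V$, take $S=Q$. If not, take $S=V$ and sum over $V\subset Q$. Each $W$ occurs in boundedly many $b_V$, so in both cases \eqref{mW} gives the bound in \eqref{goal}.

\medskip\noindent
\textit{Case 2: $100P$ meets $\partial G$.} A Whitney cube of $G$ or $G'$ whose double meets $5P$ has sidelength at most $\ell(P)$. For such a cube $V\in\W(G')$, either $\ell(V)\ge\diam G$ and $V^*=P^*$, or $\ell(V)<\diam G$ and $|V|\approx|V^*|$. On cubes of the latter kind, $V\mapsto V^*$ has bounded multiplicity. Hence
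$$\int_{5P}|F-f_{P^*}|\lesssim\sum_{S\in\W(G),\ S\subset CP}|S|\big(m_S+|f_S-f_{P^*}|\big).$$
Estimate each difference along the chain from $S$ to $P^*$. The cubes $S$ whose chain passes through a given $W$ have total volume $\lesssim|W|$. This is clear for those with $S\subset CW$. If instead $P^*\subset CW$, it holds because $|G\cap CP|\lesssim|P^*|$. So the integral is $\lesssim\sum_{W\subset C'P}|W|m_W$. In particular $F$ is locally integrable. By the Cauchy--Schwarz inequality,
$$\ell(P)^d\mo(F;5P)^2\lesssim\ell(P)^{-2\alpha}\sum_{W\subset C'P}|W|m_W^2 .$$
For fixed $W$, the sum of $\ell(P)^{-2\alpha}$ over the cubes with $C'P\supset W$ is $\lesssim\ell(W)^{-2\alpha}$. Summing over $P\subset Q$ and using \eqref{mW} completes the proof of \eqref{goal}.\qed

\section{Proof of Proposition~\ref{prop2}}\label{sec5}

Let $\|f\|_{\Qa(\Omega)}\le1$. Fix a dyadic cube $Q$, and let $\{I_j\}$ be a cover of $\Omega\cap5Q$ as in \eqref{cover}.

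\begin{proof}[Proof of part {\rm (a)}]
If $Q\in\D(\Omega)$, the required bound follows from Lemma~\ref{lem-osc}. Otherwise, by the same lemma, it suffices to show that
$$\sum_{W\in\W(\Omega),\ W\subset Q}\E(f;5W)\lesssim\sum_j\ell_j^d .$$
By bounded overlap, the cubes $W$ for which $5W$ lies in some $I_j$ contribute $\lesssim\sum_j\E(f;I_j)\le\sum_j\ell_j^d$.

For the other cubes we use $\E(f;5W)\lesssim\ell(W)^d$. Consider the measure
$$\nu=\sum_j\ell_j^{1-2\alpha}\,\cH^{n-1}|_{\partial I_j},$$
whose mass is $2n\sum\ell_j^d$. It is enough to prove $\ell(W)^d\lesssim\nu(20W)$. Suppose $W$ meets some $I_j$ with $\ell_j\ge\ell(W)$. Then $5W$ meets $\partial I_j$, and since $2\alpha\le1$,
$$\nu(20W)\gtrsim\ell_j^{1-2\alpha}\ell(W)^{n-1}\ge\ell(W)^d.$$
If there is no such $I_j$, almost all of $W$ is covered by smaller cubes lying in $3W$. These satisfy $\sum\ell_j^n\ge\ell(W)^n$, and hence $\sum\ell_j^d\ge\ell(W)^d$.
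\end{proof}

\begin{proof}[Proof of part {\rm (b)}]
We first show that $f$ is continuous on $\lambda\cap\Ot\cap5Q$ for almost every line $\lambda$ parallel to an axis. Since $d<n-1$, we have $\sum\ell_j^{n-1}<\infty$. So almost every $\lambda$ meets only finitely many $I_j$. By Fubini's theorem these cover $\lambda\cap\Ot\cap5Q$ up to a null set, and therefore up to finitely many points. By \eqref{slice}, $f$ is uniformly continuous on each $\lambda\cap I_j$.

At each of the remaining points, $\lambda$ leaves a cube $I_j$ and enters a cube $I_k$ through faces lying in one hyperplane $H$. Fix such a pair $j,k$, and let $T$ be the intersection of these two open faces with $\Ot$. The difference $h$ of the two traces of $f$ belongs to $W^{\alpha-1/2,2}_{\rm loc}(T)$. It vanishes almost everywhere on $T\cap\Omega$, because $f\in W^{\alpha,2}_{\rm loc}(\Omega)$. For $\varphi\in C^\infty_c(T)$, the function $\varphi h$ has compact support in $H\cap(\Ot\setminus\Omega)$, so it is zero by negligibility. Thus $h=0$ almost everywhere. There are only countably many pairs $j,k$, and continuity follows.

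Now let $P\in\D(\Ot)$ with $P\subset Q$. A cube $I_j$ with $\ell_j\ge5\ell(P)$ can meet the segment $\lambda\cap5P$ only in an initial or a final subsegment. So two such cubes cover as much of the segment as all of them do. By continuity,
$$\osc(f;\lambda\cap5P)\le2\max_j\osc(f;\lambda\cap5P\cap I_j)+\sum_{j\in s(P)}\osc(f;\lambda\cap I_j),$$
where $s(P)=\{j:\ell_j<5\ell(P),\ I_j\cap5P\ne\emptyset\}$. By \eqref{morrey}, \eqref{slice} and the Cauchy--Schwarz inequality, $\int\osc(f;\lambda\cap I_j)\,d\lambda\lesssim\ell_j^{n-1}$. Changing one coordinate at a time in the definition of $\mo$, we obtain
\begin{equation}\label{ab}
\mo(f;5P)\lesssim\ell(P)^{1-n}\int\osc(f;\lambda\cap5P)\,d\lambda\lesssim a_P+b_P,
\end{equation}
where
$$a_P^2=\ell(P)^{1-n}\sum_j\int\osc(f;\lambda\cap5P\cap I_j)^2d\lambda,\qquad b_P=\sum_{j\in s(P)}\Big(\frac{\ell_j}{\ell(P)}\Big)^{n-1}.$$
By Lemma~\ref{lem-line} and \eqref{slice}, $\sum_P\ell(P)^da_P^2\lesssim\sum_j\E(f;I_j)\le\sum_j\ell_j^d$. Since $2\alpha>1$,
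$$\sum_P\ell(P)^db_P=\sum_j\ell_j^{n-1}\sum_{P:\ j\in s(P)}\ell(P)^{1-2\alpha}\lesssim\sum_j\ell_j^d .$$
Together these give
\begin{equation}\label{absum}
\sum_{P\in\D(\Ot),\ P\subset Q}\ell(P)^d(a_P^2+b_P)\lesssim\ell(Q)^d .
\end{equation}

Applying \eqref{ab} and \eqref{absum} with $Q=P$ shows that $\mo(f;5P)\lesssim1$ for every $P\in\D(\Ot)$. For general $Q$, this bound and \eqref{ab} give $\mo(f;5P)^2\lesssim a_P^2+b_P$. Now \eqref{absum} yields $[f]_{\Ot}\lesssim1$.
\end{proof}

\section{Proof of Proposition~\ref{prop3}}\label{sec6}

We may assume $Q=(0,1)^n$. As in Howroyd's proof of Frostman's lemma \cite{Howroyd}, duality will give a weighted cover. The usual way to remove the weights enlarges the cubes, which is not allowed here because they must stay inside $\Omega$. The following lemma removes the weights by passing to subcubes.

\begin{lem}\label{lem-round}
Let $I_j$ be finitely many cubes and $c_j\ge0$, with $\sum c_j\ell_j^d\le M_0$. Then almost all of the set $\{x\in Q:\sum c_j1_{I_j}(x)\ge1/2\}$ is covered by cubes $J_i$, each contained in some $I_j$, with $\sum\ell(J_i)^d\lesssim1+M_0$.
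\end{lem}

\begin{proof}
Let $P\subset Q$. Call $I_j$ \emph{flat} in $P$ if $I_j\cap P$ is nonempty and is the intersection of $P$ with a half-space. As $n\ge2$, this forces $\ell_j\ge\ell(P)$. Call $I_j$ \emph{bent} in $P$ if it meets $P$, is not flat in $P$, and has $\ell_j\ge\ell(P)/2$. Let $e(P)$ be the sum of $c_j$ over the cubes bent in $P$.

By \eqref{edge}, $I_j$ is bent in $\lesssim(\ell_j/t)^{n-2}$ dyadic cubes of each sidelength $t\le2\ell_j$. Since $d>n-2$,
$$\sum_{P\subset Q}e(P)\ell(P)^d\lesssim\sum_jc_j\ell_j^d\le M_0.$$
Put $S(P)=\sum_{P\subset P'\subset Q}e(P')$. Given $\theta\in(0,1/4)$, \emph{mark} $P$ if the interval $(S(P)-e(P),S(P)]$ meets $\theta+\frac14\Z$. For uniformly distributed $\theta$ this has probability at most $4e(P)$. So we can fix $\theta$ such that the sum of $\ell(P)^d$ over the marked cubes is $\lesssim M_0$.

Let $\mathcal F$ consist of $Q$ and the dyadic children of the marked cubes. Fix $P\in\mathcal F$ and one of the $2n$ directions. The sets $I_j\cap P$ coming from flat cubes with this direction are nested. If there are any, the largest lies in a cube of sidelength $\ell(P)$ contained in the corresponding $I_j$. Let $\{J_i\}$ consist of all the cubes so obtained. Then
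$$\sum_i\ell(J_i)^d\le2n\sum_{P\in\mathcal F}\ell(P)^d\lesssim1+M_0.$$

The marked cubes have finite total volume. So almost every $x\in Q$ lies on no dyadic hyperplane and in only finitely many marked cubes. For such an $x$, let $P$ be the smallest cube of $\mathcal F$ containing it. No dyadic $P'$ with $x\in P'\subset P$ is marked. The intervals attached to these cubes are consecutive and miss $\theta+\frac14\Z$, so
$$\sum_{x\in P'\subset P}e(P')\le\frac14.$$
Every $I_j$ that contains $x$ and is not flat in $P$ is bent in one of these cubes $P'$. Indeed, take $P'=P$ if $\ell_j\ge\ell(P)$, and otherwise choose $P'$ with $\ell(P')/2\le\ell_j<\ell(P')$. Hence, if $\sum c_j1_{I_j}(x)\ge1/2$, some cube containing $x$ is flat in $P$. Then $x$ lies in some $J_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop3}]
By Lemma~\ref{lem-bump} and \eqref{A}, there is $M_0=M_0(n,\alpha,A)$ such that
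\begin{equation}\label{frost}
\int w\le M_0\sup_{I\subset\Omega}\ell(I)^{-d}\int_Iw
\end{equation}
for all bounded $w\ge0$ vanishing outside $\Omega\cap Q$. Let $\mathcal C$ be the convex set of those $g\in L^1(\Omega\cap Q)$ which are dominated almost everywhere by a finite sum $\sum c_j1_{I_j}$ with $I_j\subset\Omega$, $c_j\ge0$ and $\sum c_j\ell_j^d\le M_0$.

The constant function $1$ lies in the closure of $\mathcal C$. Otherwise the Hahn--Banach theorem gives $w\in L^\infty(\Omega\cap Q)$ with $\int w>\sup_{g\in\mathcal C}\int gw$. As $\mathcal C$ contains all nonpositive functions, $w\ge0$. Taking $g=M_0\ell(I)^{-d}1_I$ then contradicts \eqref{frost}.

By Lemma~\ref{lem-round}, there is $M\lesssim1+M_0$ with the following property. For each $m$ there are cubes $J_i^m\subset\Omega$ meeting $Q$, with $\sum_i\ell(J^m_i)^d\le M$, which cover $\Omega\cap Q$ up to measure $1/m$. Order them by decreasing size, adding empty cubes if necessary. Then $\ell(J_i^m)\le(M/i)^{1/d}$, and so
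$$\sum_{i>N}|J_i^m|\le M(M/N)^{2\alpha/d}.$$
Along a subsequence, each $J^m_i$ converges to a possibly empty open cube $J_i$. Each point of $J_i$ lies in $J_i^m$ for large $m$, so $J_i\subset\Omega$. By Fatou's lemma, $\sum\ell(J_i)^d\le M$. Finally, $J_1,\dots,J_N$ cover $\Omega\cap Q$ up to measure $M(M/N)^{2\alpha/d}$, which tends to $0$ as $N\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop4}}\label{sec7}

In this section $\alpha>1/2$ and $\Omega$ satisfies \eqref{A}. Put $p=2\alpha$, so that $1<p<2$ and $d=n-p$. Curves are rectifiable. We first bound from below the $p$-modulus of the curves joining two cubes, using Moser's logarithmic estimate \cite{Moser}.

\begin{lem}\label{lem-mod}
For each $\Lambda\ge1$ there are $L\ge\Lambda$ and $c>0$, depending only on $n,\alpha,A,\Lambda$, with the following property. Let $I,J\subset\Omega\cap Q(z,\Lambda r)$ be cubes of sidelength $r$, and let $\omega\ge0$ be a bounded Borel function with $\int\omega^p<cr^d$. Then some curve $\gamma$ in $\Omega\cap Q(z,Lr)$ joins $I$ to $J$ and has $\int_\gamma\omega\,ds<1$.
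\end{lem}

\begin{proof}
Take $z=0$ and $r=1$, and put $U=\Omega\cap Q(0,L)$. Suppose there is no such curve, and let $\varepsilon>\|\omega\|_p$. We must bound $\varepsilon$ from below.

For $x\in U$ let $u_0(x)=\min(1,\inf_\gamma\int_\gamma\omega\,ds)$, the infimum being over curves in $U$ from $J$ to $x$. This function is locally Lipschitz, with $|\nabla u_0|\le\omega$ almost everywhere. It equals $0$ on $J$ and $1$ on $I$. By weak compactness there is a minimizer $u$ of
$$\int_U|\nabla u|^p+\int_Ju^p$$
among the functions $u\in W^{1,p}(U)$ with $0\le u\le1$ and $u=1$ on $I$. Comparison with $u_0$ gives $\int_Ju\le\varepsilon$. Comparison with $\min(u+t\psi,1)$, for bounded $\psi\ge0$ in $W^{1,p}(U)$ and $t\downarrow0$, gives
$$\int_U|\nabla u|^{p-2}\nabla u\cdot\nabla\psi+\int_Ju^{p-1}\psi\ge0 .$$

Let $Q$ be any cube, and let $0\le\varphi\le1$ equal $1$ on $Q$ and $0$ outside $2Q$, with $|\nabla\varphi|\lesssim1/\ell(Q)$. Take $\psi=\varphi^p(u+\varepsilon)^{1-p}$ and write $v=\log(1+u/\varepsilon)$. We get
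$$(p-1)\int_U\varphi^p|\nabla v|^p\le p\int_U\varphi^{p-1}|\nabla v|^{p-1}|\nabla\varphi|+|J\cap2Q|.$$
By Young's inequality,
$$\int_{U\cap Q}|\nabla v|^p\lesssim\ell(Q)^{n-p}+\min(1,\ell(Q)^n)\lesssim\ell(Q)^{n-p}.$$
The function $h(x)=\log^+\big(L/(2+2|x|)\big)$ satisfies the same bound, since $|\nabla h|\le1/|x|$ and $p<n$. It vanishes for $|x|\ge L/2$. Let $f=\min(v,h)$ on $U$ and $f=0$ on $\Omega\setminus U$. By Lemma~\ref{lem-grad}, $\|f\|_{\Qa(\Omega)}\lesssim1$, independently of $L$ and $\varepsilon$.

We have $f_J\le\varepsilon^{-1}\int_Ju\le1$. So \eqref{A} and \eqref{bmo} give
$$\min\Big(\log\frac1\varepsilon,\ \log\frac{L}{2+2\sqrt n\Lambda}\Big)\le f_I\le C\log(2+\Lambda).$$
Choose $L$ so that the second entry of the minimum exceeds the right side. Then $\varepsilon\ge(2+\Lambda)^{-C}$.
\end{proof}

Next we show that a thin gap between two parallel faces is filled in somewhere.

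\begin{lem}\label{lem-gap}
There is $s=s(n,\alpha,A)\in(0,1/4)$ with the following property. If $\Omega$ contains $Q(z,\rho)\setminus\{|x_i-z_i|\le s\rho/2\}$, then $Q(y,s\rho)\subset\Ot\cap Q(z,\rho)$ for some $y$ with $y_i=z_i$.
\end{lem}

\begin{proof}
Take $z=0$, $\rho=1$ and $i=n$. Let $L$ and $c$ be given by Lemma~\ref{lem-mod} for $\Lambda=2$, and let $s<1/(2L)$. The constants below do not depend on $s$. Cover $\Omega\cap Q(0,1)$ as in \eqref{cover}. Call $I_j$ small if $\ell_j\le s$, and large otherwise. Let $\pi$ be the projection along $e_n$.

Choose $y$ uniformly in $Q(0,1/2)\cap\{y_n=0\}$, and put $R=Q(y,Ls)$. The expected sum of $\ell_j^d$ over the small cubes meeting $R$ is $\lesssim s^{n-1}$. The expected number of large cubes for which the boundary of $\pi I_j$ meets $\pi R$ is
$$\lesssim\sum_{\ell_j>s}s\,\ell_j^{n-2}\le s^{p-1}\sum_j\ell_j^d\lesssim s^{p-1}.$$
For small $s$ we can therefore fix $y$ so that the sum is $\lesssim s^{n-1}$ and the number is zero.

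Each large cube meeting $R$ now has $\pi I_j\supset\pi R$. So it meets $R$ in the same set as a half-space with direction $\pm e_n$. There are finitely many large cubes. Together with $R\cap\{|x_n|>s/2\}$, they cover a part of $R$ of the form $R\cap\{x_n>a\text{ or }x_n<b\}$, with $a\le s/2$ and $b\ge-s/2$. If $a\le b$, then $|R\setminus\Omega|=0$, so $R\subset\Ot$ and we are done.

Suppose $a>b$. Almost all of $\Omega\cap R\cap\{b<x_n<a\}$ is then covered by small cubes meeting $R$. Select finitely many of them so that the uncovered part $Z$ of this set has $|Z|\le(a-b)^ps^{n-1}$. Let $\omega$ be the maximum of $(a-b)^{-1}1_Z$ and the functions $\ell_j^{-1}1_{3I_j}$ for the selected cubes. Then $\int\omega^p\lesssim s^{n-1}$. Since $n-1>d$, this is less than $cs^d$ for small $s$.

Consider a curve in $\Omega\cap R$ joining the two cubes $Q(y\pm\frac32se_n,\frac s2)\subset\Omega$. It has length at least $2s$. Either it meets a selected cube $I_j$, and has length at least $\ell_j$ in $3I_j$, or it has length at least $a-b$ in $Z$. In both cases $\int_\gamma\omega\,ds\ge1$. This contradicts Lemma~\ref{lem-mod}.
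\end{proof}

The next two lemmas together prove Proposition~\ref{prop4}.

\begin{lem}\label{lem-chain}
If $\Ot\ne\Rn$, then $\Ot$ has property {\rm (b)} of Lemma~\ref{lem-crit}.
\end{lem}

\begin{proof}
Suppose $B(x,r)\cup B(y,r)\subset\Ot$ and $|x-y|\le\Lambda r$. Constants in this proof may depend on $\Lambda$. We may assume $|x-y|>3r/4$, since otherwise the segment from $x$ to $y$ bounds $k_{\Ot}(x,y)$. By Lemma~\ref{lem-cork} and a dilation, we may also assume that $r\approx1$ and that there are unit cubes $I\subset\Omega\cap B(x,r/4)$ and $J\subset\Omega\cap B(y,r/4)$. Then $\dist(I,J)\ge r/4\ge1/2$. It suffices to bound $k_{\Ot}$ between the centers of $I$ and $J$.

Let $c$ and $U=\Omega\cap Q(x,L)$ be given by Lemma~\ref{lem-mod} for these two cubes. Cover $U$ as in \eqref{cover}, and add $I$ and $J$ to the cover. Then $\sum\ell_j^d\lesssim1$. Let $s$ be as in Lemma~\ref{lem-gap}, and let $\theta,\tau\in(0,1/4)$ be parameters to be fixed below. Since
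$$\sum_{k\ge0}2^{kp}\sum_{\ell_j<2^{-k}}\ell_j^n\lesssim\sum_j\ell_j^d\lesssim1,$$
there is $\eta=2^{-k}$, with $0\le k\lesssim1/\tau$, such that $\sum_{\ell_j<\eta}\ell_j^n\le\tau\eta^p$. Call $I_j$ large if $\ell_j\ge\eta$, and put $\rho=\theta\eta$.

Let $Z$ be the part of $U$ outside the large cubes. Let $Y$ be the set of points $z$ such that $Q(z,2\rho)$ meets an edge of a large cube. Then
$$|Z|\le\tau\eta^p,\qquad|Y|\lesssim\rho^2\sum_{\ell_j\ge\eta}\ell_j^{n-2}\lesssim\rho^2\eta^{p-2}.$$
Hence $\omega=\rho^{-1}1_Y+4(s\rho)^{-1}1_Z$ satisfies $\int\omega^p\lesssim\theta^{2-p}+\tau\theta^{-p}$. Fix first $\theta$ and then $\tau$ so that $\int\omega^p<c$. Now $\eta\approx\rho\approx1$. So there are boundedly many large cubes, all of sidelength comparable to $1$.

Lemma~\ref{lem-mod} gives a curve $\gamma\subset U$ from $I$ to $J$ with $\int_\gamma\omega\,ds<1$. Its length is at least $\rho$, while its length in $Y$ is less than $\rho$. So for every $z\in\gamma$ the cube $Q(z,\rho)$ misses the edges of all large cubes. The length of $\gamma$ in $Z$ is less than $s\rho/4$. We can therefore pass from $I$ to $J$ through a finite sequence of large cubes, in which consecutive cubes $B,B'$ contain points $z,z'\in\gamma$ with $|z-z'|\le s\rho/2$. After removing loops, the sequence has bounded length.

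It remains to bound $k_{\Ot}$ between the centers of $B$ and $B'$. By \eqref{edge}, each of $B$ and $B'$ contains a set of the form
$$Q(z,\rho)\cap\{\pm(x_i-z_i)>s\rho/2\}.$$
If the two directions are not opposite, then $B\cap B'$ contains a cube of sidelength $\rho/2$. If they are opposite, Lemma~\ref{lem-gap} gives a cube in $\Ot$ whose intersections with $B$ and $B'$ both contain cubes of sidelength $s\rho/2$. In either case the centers are joined by a curve of length $\lesssim1$ at distance $\gtrsim1$ from $\partial\Ot$.
\end{proof}

\begin{lem}\label{lem-negl}
The set $\Ot\setminus\Omega$ is negligible.
\end{lem}

\begin{proof}
Suppose not. We may assume that $H=\{x_n=0\}$ and that a nonzero $u\in W^{\alpha-1/2,2}(H)$ has compact support in $H\cap(\Ot\setminus\Omega)$. By the trace theorem and truncation, there is $v\in W^{\alpha,2}(\Rn)$ with $0\le v\le1$ and trace $\min(|u|,1)$. We first cut $v$ off where its energy is concentrated.

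Consider the finite measure
$$\mu(X)=\int_X\int_{\Rn}\frac{|v(x)-v(y)|^2}{|x-y|^{n+2\alpha}}\,dy\,dx.$$
For large $K$, let $P_j$ be the maximal dyadic cubes with $\mu(P_j)>K\ell(P_j)^d$. Every dyadic $P$ either lies in some $P_j$ or has $\mu(P)\le K\ell(P)^d$. Hence
\begin{equation}\label{stop}
\mu\Big(P\setminus\bigcup_jP_j\Big)\le K\ell(P)^d,\qquad\sum_{P_j\subset P}\ell(P_j)^d\le\ell(P)^d.
\end{equation}
Put $\chi_j=(1-\dist(\cdot,P_j)/\ell(P_j))_+$, $\chi=\sup_j\chi_j$ and $g=(1-\chi)v$.

Let $Q$ be a cube. The supremum of the $\chi_j$ with $\ell(P_j)\ge\ell(Q)$ is $(1/\ell(Q))$-Lipschitz. The supremum of the others has energy on $Q$ at most $\sum\E(\chi_j;Q)$, which is $\lesssim\sum_{P_j\subset5Q}\ell(P_j)^d$. So $\E(\chi;Q)\lesssim\ell(Q)^d$ by \eqref{stop}. Moreover
$$|g(x)-g(y)|\le(1-\chi(x))|v(x)-v(y)|+|\chi(x)-\chi(y)|,$$
and $\chi=1$ on $\bigcup P_j$. By \eqref{stop} again, $g\in\Qa(\Rn)$.

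Let $f=g1_{\{x_n>0\}}$. Since $0\le g\le v$, the trace of $g$ vanishes on $\Omega\cap H$. Let $I\subset\Omega$. On almost every line $\lambda$, the function $f$ is then continuous on $\lambda\cap I$, and its oscillation on each subinterval is at most that of $g$. By Lemma~\ref{lem-line} and \eqref{slice}, $\E(f;I)\lesssim\E(g;I)$. Thus $f\in\Qa(\Omega)$.

Finally, $\sum\ell(P_j)^d\le\mu(\Rn)/K$ and $d<n-1$. So the lines normal to $H$ which meet $\bigcup3P_j$ have measure tending to $0$ as $K\to\infty$. On the other normal lines $g=v$. For large $K$, therefore, $f$ has a jump at a point of $\Ot\cap H$ on a set of lines of positive measure. An extension of $f|_\Omega$ agrees with $f$ almost everywhere in $\Ot$. By Section~\ref{sec-lines} it cannot belong to $\Qa(\Rn)$, a contradiction.
\end{proof}

\section{Concluding remarks}

Part (a) of the Corollary is easy to apply to self-similar boundaries. The von Koch snowflake domain is uniform, and its boundary has Assouad dimension $\log4/\log3$. For $\alpha<1/2$ it is therefore a $\Qa$ extension domain exactly when $\alpha<1-\log2/\log3$.

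Negligibility is a classical notion in potential theory. It says that the compact subsets of each section $H\cap(\Ot\setminus\Omega)$ are sets of uniqueness for $W^{\alpha-1/2,2}(H)$. Such sets were characterized in terms of Bessel capacity by Polking \cite{Polking}; see also \cite[Section 11.3]{AH}. We have not needed that description.

For $\alpha\ge1/2$, the class of extension domains depends on the choice of axes, although $\Qa(\Rn)$ does not. The proof of part (b) of the Corollary applies to a cube rotated so that one of its faces is not parallel to a coordinate hyperplane. The class in Theorem~\ref{thm2} is invariant under rotations. Since a set separating $\Rn$ has dimension at least $n-1$, for $\alpha\ge1/2$ that class contains only dense domains.

\end{document}
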